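\documentclass[a4paper, 11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newenvironment{poc}[1]{\begin{proof}[Proof of Claim #1]}{\end{proof}}

\DeclareMathOperator{\cw}{\mathsf{cw}}
\newcommand{\cmso}{\texttt{CMSO}}

\title{Clique-width of graphs: \\ a multiplicative hardness gap for fixed width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Clique-width is the least number of labels needed to build a graph by disjoint unions, joins and relabellings. It was recently shown that recognizing graphs of clique-width at most $92$ is NP-complete, and that clique-width can be approximated within a factor of $2$ in FPT time. These results leave room for an algorithm that is polynomial for each fixed $k$ and builds every graph of clique-width $k$ with $k+O(1)$, or $k+o(k)$, labels. We show that there is no such algorithm unless $\mathrm{P}=\mathrm{NP}$: for every sufficiently large fixed $k$, it is NP-hard to distinguish graphs of clique-width at most $k$ from graphs of clique-width more than $1.01k$. We also show, with no complexity assumption, that no sentence of counting monadic second-order logic makes this distinction.
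\end{abstract}

\section{Introduction}

Clique-width is a graph parameter that originates in the work of Courcelle, Engelfriet and Rozenberg \cite{CER} on graph grammars and was developed by Courcelle and Olariu \cite{CO}. Much of its importance comes from algorithms. For fixed $k$, every monadic second-order property can be tested in linear time on a graph given by a $k$-expression \cite{CMR}. The cost of such algorithms grows quickly with $k$, so one would like to find expressions with as few labels as possible.

When $k$ is part of the input, deciding whether the clique-width is at most $k$ is NP-complete, and no polynomial-time algorithm has a constant additive error unless $\mathrm{P}=\mathrm{NP}$ \cite{FRRS}. Polynomial-time approximation within a constant factor is also ruled out, by results of Yamazaki and of Bonnet discussed in \cite{Kwon}. These lower bounds concern graphs whose clique-width grows with their size. For fixed $k$, recognition is polynomial if $k\le 3$ \cite{CHLRR}, and for a long time the best general algorithms went through rank-width and used exponentially many labels \cite{OS}.

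Two recent results have changed this picture. Kwon \cite{Kwon} gave an FPT algorithm that finds a $2k$-expression for any graph of clique-width at most $k$. Balab\'an \cite{Bal} proved that recognizing graphs of clique-width at most $92$ is NP-complete. The first result loses a constant factor, while the second shows only that one label must be lost. It has remained open which of the two reflects the true cost of polynomial time. In particular, it was possible that a constant number of additional labels is always enough.

We show that a constant factor must be lost. For every sufficiently large fixed $k$, it is NP-hard to distinguish clique-width at most $k$ from clique-width more than $1.01k$. Hence, unless $\mathrm{P}=\mathrm{NP}$, no algorithm running in time $n^{f(k)}$, for any function $f$, approximates clique-width with an additive error of $o(k)$. We do not determine the best factor, which lies between $1.01$ and $2$.

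The construction also has a consequence in logic. Tree decompositions of optimum width can be produced by monadic second-order transductions \cite{BP}. Boja\'nczyk, Grohe and Pilipczuk \cite{BGP} raised the analogous possibility for clique decompositions, working with a variant of the operations, and Siebertz \cite{Sie} recently obtained definable decompositions of bounded width for graphs of bounded clique-width. For the standard operations, we prove unconditionally that definable decompositions cannot come within a factor of $1.01$ of the optimum.

Our reduction has the same scheduling skeleton as that of Balab\'an \cite{Bal}. Numbers are encoded by paths, barriers force these paths into bins, and a piece of a path can share labels with earlier vertices only if it arrives together with a special vertex. His analysis relies on there being no spare label. Here the skeleton has to withstand linearly many spare labels. We achieve this by hiding each gadget in a copy of a fixed random graph, which forces almost all of the gadget into a subexpression of its own, and by averaging the number of labels over two different unions.

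The paper is arranged as follows. Section~\ref{sec:pre} contains the terminology and a description of clique-width by partitions. Section~\ref{sec:cells} develops the tool that keeps gadgets together. In Section~\ref{sec:gap}, we give the reduction and prove the hardness result, and in Section~\ref{sec:logic} we deduce the non-definability result. Section~\ref{sec:con} lists some open questions.

\section{Preliminaries}
\label{sec:pre}

\paragraph{Common notation.}
Graphs are finite, simple and undirected, and $[n]=\{1,\ldots,n\}$. Two vertex sets are \emph{complete} to each other if every vertex of the first is adjacent to every vertex of the second; in particular, such sets are disjoint. In a rooted tree whose leaves are the vertices of a graph, $V_t$ denotes the set of leaves below a node $t$. Two vertices \emph{meet} at their lowest common ancestor.

\paragraph{Clique-width.}
A \emph{$k$-expression} builds a graph with labels in $[k]$ by four operations: creating a labelled vertex, taking the disjoint union of two graphs, adding all edges between two distinct labels, and changing one label into another. The \emph{clique-width} $\cw(G)$ is the least $k$ such that some $k$-expression builds $G$. We will use the following reformulation, which is a variant of those in \cite{CHMPR,HS}.

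\begin{definition}[Partition tree]
A \emph{partition tree} of a graph $G$ is a rooted binary tree with leaf set $V(G)$, together with a partition $\lambda_t$ of $V_t$ for each node $t$, such that
\begin{enumerate}
\item[(P1)] if $s$ is a child of $t$, then each class of $\lambda_s$ is contained in a class of $\lambda_t$;
\item[(P2)] if two adjacent vertices meet at $t$, then their classes in $\lambda_t$ are complete to each other.
\end{enumerate}
Its \emph{width} is the largest number of classes in any $\lambda_t$.
\end{definition}

\begin{lemma}\label{lem:trees}
The clique-width of $G$ is the least width of a partition tree of $G$.
\end{lemma}

\begin{proof}
Given a $k$-expression, take the tree of its unions, and let $\lambda_t$ be the partition by labels just after the union $t$. Vertices with a common label are never separated later, which gives (P1). If the ends of an edge meet at $t$, then the edge is inserted after the union $t$, by joining two label classes that contain the classes of its ends in $\lambda_t$. This gives (P2).

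Conversely, take a partition tree of width at most $k$. We show by induction that any labelling $V_t\to[k]$ that is constant on the classes of $\lambda_t$ is the final labelling of a $k$-expression for $G[V_t]$. Give the classes of $\lambda_t$ distinct labels, so that each label of the target labelling goes to one of the classes that should finally have it. By (P1), we can build both children with these labels. Take their union, and join two classes whenever they contain the ends of an edge that meet at $t$. By (P2), this adds only edges of $G$. Finally, relabel the remaining classes to their targets.
\end{proof}

Deleting leaves and suppressing nodes with one child gives a partition tree of an induced subgraph, and does not increase the width.

Let $t$ be an inner node and $y\in V_t$. A vertex is \emph{remote from $y$ at $t$} if it does not lie below the child of $t$ that contains $y$. Two vertices of $V_t$ are \emph{separated at $t$} if they lie in different classes of $\lambda_t$. All our lower bounds come from the next observation.

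\begin{observation}\label{obs:sep}
Let $y,y'\in V_t$. If some vertex $z$, remote from $y$ at $t$, is adjacent to $y$ and not to $y'$, then $y$ and $y'$ are separated at $t$.
\end{observation}

Indeed, $y$ and $z$ meet at $t$ or at an ancestor of $t$. If $y$ and $y'$ were not separated, they would share a class at that node by (P1), contrary to (P2).

\section{Keeping gadgets together}
\label{sec:cells}

From now on, $g$ is a sufficiently large even integer, and
$$
b=44.5\,g, \qquad \ell=\lceil 8\log_2(200g)\rceil .
$$
The constants hidden in $O(\ell)$ are absolute. We start with the random graph from which all gadgets are made.

\begin{lemma}\label{lem:generic}
There is a graph $\Gamma$ on $[200g]$ with the following property. For each set $A$ of $\ell$ vertices, there is a set $E(A)\supseteq A$ of at most $3\ell$ vertices such that, for any distinct $x,x'\notin E(A)$, some vertex of $A$ is adjacent to $x$ and not to $x'$.
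\end{lemma}

\begin{proof}
Choose $\Gamma$ uniformly at random. Call an ordered pair $(x,x')$ of distinct vertices outside $A$ \emph{bad for $A$} if every neighbour of $x$ in $A$ is adjacent to $x'$. Given $A$ and $\ell$ disjoint pairs outside it, all the pairs are bad with probability $(3/4)^{\ell^2}$. There are at most $(200g)^{3\ell}$ such choices, and $(200g)^{3}(3/4)^{\ell}<1$. Hence, for some $\Gamma$, no set $A$ has $\ell$ disjoint bad pairs. Let $E(A)$ consist of $A$ and the vertices of a maximal family of disjoint bad pairs.
\end{proof}

We fix such a graph $\Gamma$. Note that every vertex outside $E(A)$ has both a neighbour and a non-neighbour in $A$.

\begin{definition}[Cell system]
A \emph{cell} in a graph is an induced copy of $\Gamma[\{1,\ldots,b\}]$. The element of $[b]$ corresponding to a vertex of a cell is its \emph{position}, and the vertices in positions $1,\ldots,g/2$ are \emph{anchors}. A \emph{cell system} is a graph $G$ with a non-empty family of disjoint cells, not necessarily covering $V(G)$, in which no anchor has a neighbour outside its own cell.

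The graph $G^+$ consists of two disjoint copies of $G$ and two further cells, called \emph{hubs}. Each anchor of a hub is joined to the anchor in the same position in every cell of both copies of $G$.
\end{definition}

\begin{lemma}\label{lem:plus}
Let $G$ be a cell system with a partition tree of width at most $w$, where $w\ge b$. Suppose that, at the root, every class containing an anchor consists of anchors in one position. Then $\cw(G^+)\le w$.
\end{lemma}

\begin{proof}
Build each hub with all its vertices in distinct classes. Unite the two copies of $G$, and then add the hubs one after the other. At these three unions, group the anchors of the copies of $G$ by position, keep the anchors of the hub being added as singletons, and put everything else in one class. This satisfies (P1) and (P2), and uses at most $g+1$ classes.
\end{proof}

The next lemma goes in the other direction. Completing a cell requires about $b$ labels, so there is little room for anything else at that moment. If a second cell is already present, then the anchors occupy about $g/2$ further labels, unless the whole graph is nearly finished. The second copy of $G$ lets us avoid this last case.

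\begin{lemma}\label{lem:isolate}
There is an absolute constant $C_0$ with the following property. Let $G$ be a cell system with $\cw(G^+)<45g-C_0\ell$. Then we can delete fewer than $\ell$ vertices from each cell of $G$, so that the remaining graph has a partition tree of width at most $\cw(G^+)$ in which every cell lies in a subtree containing no vertex of another cell.
\end{lemma}

\begin{proof}
Take an optimal partition tree of $G^+$. A node $t$ \emph{covers} a cell $B$ if $|B\setminus V_t|<\ell$. The nodes covering $B$ form a path to the root; let $t_B$ be the lowest of them. A cell is \emph{open} at an inner node $t$ if neither child of $t$ covers it. In particular, $B$ is open at $t_B$.

\begin{claim}\label{cl:open}
If $B$ is open at $t$, then there are sets $A_B\subseteq E_B\subseteq B$ with $|E_B|\le 6\ell$ and the following property. The vertices of $(B\cap V_t)\setminus E_B$ are separated at $t$ from each other, and from all vertices of $V_t\setminus B$ that have no neighbour in $A_B$.
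\end{claim}

\begin{poc}{\ref{cl:open}}
For each of the two children of $t$, choose $\ell$ vertices of $B$ that are not below that child. Call these sets $A_1$ and $A_2$. Put $A_B=A_1\cup A_2$, and let $E_B$ consist of the vertices of $B$ with positions in $E(A_1)\cup E(A_2)$. Every vertex of $V_t$ has either all of $A_1$ or all of $A_2$ remote from it. Now apply Lemma~\ref{lem:generic} and Observation~\ref{obs:sep}.
\end{poc}

\begin{claim}\label{cl:dicho}
If $t_B$ covers a cell other than $B$, then no cell other than $B$ is open at $t_B$.
\end{claim}

\begin{poc}{\ref{cl:dicho}}
Suppose otherwise, and put $t=t_B$. Claim~\ref{cl:open} gives $b-7\ell$ pairwise separated vertices of $B$. They are also separated from every anchor in $V_t\setminus B$, apart from anchors in the $O(\ell)$ positions that occur in $A_B$. It therefore suffices to find $g/2-O(\ell)$ pairwise separated anchors in $V_t\setminus B$ with distinct positions. This would give $45g-O(\ell)$ classes, a contradiction when $C_0$ is large.

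If some cell other than $B$ is both covered by $t$ and open at $t$, we take its anchors and use Claim~\ref{cl:open}. Otherwise, among the cells other than $B$, some are covered by a child of $t$ and the rest are open, and both kinds occur. Call two cells linked if exactly one of them is a hub. The graph of links is complete bipartite with at least two cells on each side, so it stays connected when $B$ is removed. Hence there are linked cells $B',B''\ne B$ such that $t$ covers $B'$ and $B''$ is open at $t$.

Consider a position $\alpha\le g/2$ whose anchor in $B'$ lies in $V_t$ and whose anchor in $B''$ is not in $E_{B''}$. There are $g/2-O(\ell)$ such positions. Choose the anchor of $B''$ in position $\alpha$ if it lies in $V_t$, and the anchor of $B'$ otherwise. Claim~\ref{cl:open} separates the chosen anchors of $B''$ from each other and from the chosen anchors of $B'$. Each chosen anchor of $B'$ has a neighbour in $B''\setminus V_t$ that is adjacent to no other vertex of $B'$. So these anchors are also pairwise separated.
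\end{poc}

Call $B$ \emph{exceptional} if $t_B$ covers another cell. By Claim~\ref{cl:dicho}, $t_{B'}$ is then strictly below $t_B$ for every $B'\ne B$. Thus at most one cell is exceptional, and one of the two copies of $G$ has no exceptional cell. For the cells $B$ of this copy, the nodes $t_B$ are pairwise incomparable. Delete everything outside this copy, and delete $B\setminus V_{t_B}$ from each of its cells $B$.
\end{proof}

\section{A multiplicative gap for fixed width}
\label{sec:gap}

We reduce from \textsc{Bin Packing}. An instance consists of positive integers $s_1,\ldots,s_p$, $m$ and $c$. The question is whether the $p$ items, of sizes $s_1,\ldots,s_p$, can be distributed among $m$ bins so that each bin has total size at most $c$. The problem is NP-complete even when all numbers are written in unary \cite{GJ}.

Informally, an expression for our graph must add a sequence of \emph{spine cells} in a prescribed order. These divide the construction into rounds. Each item is a chain of further cells. Such a cell is affordable only if it arrives together with the \emph{switch} of the current round, so each round accommodates essentially one of them. Some spine cells are barriers, which are affordable only when no chain is partly built. The rounds between two consecutive barriers then form a bin.

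\subsection{The construction}

Put
$$
q=2p+1,\qquad L=qc,\qquad M=mL+1 .
$$
We define a cell system $G$. It has \emph{spine cells} $R_0,\ldots,R_{M+1}$, of which $R_{L+1},R_{2L+1},\ldots,R_{mL+1}$ are \emph{barriers}. For each item $e\in[p]$, it has a \emph{chain} of \emph{item cells} $S_{e,1},\ldots,S_{e,qs_e}$. Consecutive cells of a chain are called \emph{neighbours}. The only vertices outside the cells are the \emph{switches} $d_2,\ldots,d_M$.

\paragraph{Contents of the cells.}
Among the non-anchor vertices of each cell, we designate the disjoint sets listed below. They use the same positions in all item cells. The port of $R_i$ is denoted by $U_i$.

\begin{center}
\begin{tabular}{l|c|c|l|l|l}
cell & port size & ballast size & typed sets & keys & other sets\\ \hline
$R_0$ & $19g$ & $0$ & $P$ & $I_0,\ Z$ & guard, $C_1$, $C_2$\\
$R_1$ & $15g$ & $0$ & $K_2$ & $I_1$ & \\
$R_i$, $1<i<M$ & $15g$ & $g$ if a barrier, else $0$ & $W_i,\ Y_i,\ K_{i+1}$ & $I_i$ & \\
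$R_M$ & $19g$ & $g$ & $W_M,\ Y_M$ & $I_M$ & \\
$R_{M+1}$ & $15g$ & $6g$ & & $I_{M+1},\ T$ & \\
item cell $S$ & $g$ & $18g$ & $X_S$ & $I_S$ &
\end{tabular}
\end{center}

Each typed set has $4g$ vertices, one of each \emph{type} $j\in[4g]$. The guard has $g$ vertices. Each key, and each of $C_1$ and $C_2$, has $2\ell$ vertices. These sets fit easily into a cell, and the remaining vertices serve only to complete it.

\paragraph{Codes.}
Every vertex of a port, a ballast, a typed set or the guard receives a \emph{code}, which is a vertex of $\Gamma$ outside $[b]$. Codes are distinct within each set, and are drawn from the following pairwise disjoint lists:
\begin{itemize}
\item a list of $4g$ codes, one for each type, used by all typed sets;
\item one list for the guard, one for the ballasts of all barriers, and one for the ballast of $R_{M+1}$;
\item three lists for the spine ports, where $U_i$ uses the list determined by $i \bmod 3$;
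\item three lists for the ports of item cells and three for their ballasts, where $S_{e,i}$ uses the lists determined by $i\bmod 3$.
\end{itemize}
This requires $126g$ codes, which are available. A code is never equal to a position.

\paragraph{Edges.}
Besides the edges inside the cells, $G$ has three kinds of edges.
\begin{enumerate}
\item[(E1)] Each key has a set of \emph{clients}, all outside its own cell. A client $y$ is adjacent to a vertex $z$ of the key exactly when the code of $y$ and the position of $z$ are adjacent in $\Gamma$. The clients are:
\begin{itemize}
\item for $I_i$, the vertices of $U_{i-1}$ and $U_{i+1}$, where these exist;
\item for $I_S$, the guard and the ports of the neighbours of $S$;
\item for $Z$, all ballasts and the ports $U_1,\ldots,U_{M+1}$;
\item for $T$, all typed vertices.
\end{itemize}
\item[(E2)] The set $C_1$ is complete to all the sets $K_i$, $Y_i$ and $X_S$. The set $C_2$ is complete to all the sets $K_i$.
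\item[(E3)] The switch $d_i$ is adjacent to all vertices of $P$, of every $X_S$, of $K_{i'}$ for $i'\ne i$, of $W_{i'}$ for $i'\le i$, and of $Y_{i'}$ for $i'<i$.
\end{enumerate}
Anchors receive no edges of these kinds, so $G$ is a cell system. For fixed $g$, the graph $G^+$ can be constructed in polynomial time.

\subsection{From a packing to a partition tree}

\begin{lemma}\label{lem:yes}
If the items can be packed, then $\cw(G^+)\le 44.5g+O(\ell)$.
\end{lemma}

\begin{proof}
Split the \emph{rounds} $2,\ldots,M$ into $m$ intervals of length $L$, one for each bin. Assign the item cells to distinct rounds, so that the cells of each chain occupy consecutive rounds, in order, inside the interval of its bin.

The tree has a main path along which we attach \emph{pieces}. We start with $R_0$ and attach $R_1$. In each round $i=2,\ldots,M$ we attach two pieces: first $d_i$, together with the item cell assigned to round $i$ if there is one, and then $R_i$. Finally we attach $R_{M+1}$. Every piece is built with all its vertices in distinct classes, which takes at most $b+1$ classes.

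At a union $t$ on the main path, we use the following classes.
\begin{itemize}
\item The anchors are grouped by position.
\item At both unions of round $i$, the switches $d_2,\ldots,d_{i-1}$ form one class, and $d_i$ is a singleton. At the last union, all switches form one class.
\item At both unions of round $i$, the vertices of each type are divided as follows. Those present from $K_i$, from $Y_i$ and from the item cell of round $i$ form the \emph{pending class}. The vertex of $K_{i+1}$, if present, is a singleton. The rest form the \emph{main class}. At the union attaching $R_1$, typed vertices are singletons. At the last union, they are grouped by type.
\item Any other vertex is \emph{spent} if it has no neighbour remote from it at $t$. The spent vertices form one class, and the unspent ones are singletons.
\end{itemize}
Condition (P1) holds, because spent vertices stay spent and each pending class joins the main class of its type after its round.

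To check (P2), consider an edge whose ends meet on the main path. For an edge of kind (E1), both ends are singletons unless the key is $T$. Edges to $T$ meet at the last union, where the vertices in the class of the client all have the same code. For an edge of kind (E2), the end in $C_1\cup C_2$ is a singleton. The other end is either a singleton, or lies in a pending class and is joined to $C_1$. Pending classes are complete to $C_1$.

Edges of kind (E3) meet at one of the two unions of some round $i$. At the first union, the old neighbours of $d_i$ are precisely the main classes. The new vertices of $X_S$ are adjacent to $d_2,\ldots,d_{i-1}$, and so is $K_i$, so the pending classes are complete to the class of these switches. At the second union, the only switch present that is adjacent to $W_i$ is $d_i$, and $d_i$ is complete to the main classes. No switch present is adjacent to $Y_i$. The vertices of $K_{i+1}$ are singletons and are adjacent to all switches present. This proves (P2).

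It remains to count the classes. The anchors contribute $g/2$. The switches, the spent vertices, the keys and $C_1\cup C_2$ contribute $O(\ell)$, since only a bounded number of keys contain unspent vertices at any union. The other contributions are at most the following multiples of $g$.

\begin{center}
\begin{tabular}{l|c|c|c|c|c|c}
piece attached & typed & spine ports & item ports & ballast & guard & total\\ \hline
$R_1$ & 8 & 34 & 0 & 0 & 1 & 43\\
$d_i$, possibly with an item cell & 8 & 15 & 2 & 18 & 1 & 44\\
$R_i$, $1<i<M$, not a barrier & 12 & 30 & 1 & 0 & 1 & 44\\
$R_i$, $1<i<M$, a barrier & 12 & 30 & 0 & 1 & 1 & 44\\
$R_M$ & 8 & 34 & 0 & 1 & 1 & 44\\
$R_{M+1}$ & 4 & 34 & 0 & 6 & 0 & 44
\end{tabular}
\end{center}

Here we use that at most one chain is partly built at any time, and that none is when a barrier is attached. The width is therefore $44.5g+O(\ell)$, and Lemma~\ref{lem:plus} completes the proof.
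\end{proof}

\subsection{From a partition tree to a packing}

The next lemma is the main part of the reduction. Its central step concerns an item cell that arrives without its switch. For each type, we must then either keep the vertices of $P$ and $K_i$ apart, which costs a label immediately, or merge them, which costs a label when $R_i$ arrives. The choice may differ from type to type, so we add up the costs at the two unions.

\begin{lemma}\label{lem:no}
There is an absolute constant $C$ such that, if $\cw(G^+)<45g-C\ell$, then the items can be packed.
\end{lemma}

\begin{proof}
Take $C\ge C_0$ large, and take the partition tree given by Lemma~\ref{lem:isolate}. We keep the same names for what remains of the cells and of their subsets. Any family of $45g-O(\ell)$ pairwise separated vertices now gives a contradiction.

Let $\tau(R_0)$ be the root of a subtree that contains $R_0$ and no vertex of another cell. Its proper ancestors are called \emph{steps}, and they are ordered from bottom to top. At a step $t$, the vertices below the child containing $R_0$ are \emph{old}, and those below the other child are \emph{new}. Every cell $B\ne R_0$ is entirely new at exactly one step $\tau(B)$, where we say that it \emph{arrives}.

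A vertex $y\in V_t$ is \emph{held} at $t$ by a key $A$ if $y$ is a client of $A$ and the cell containing $A$ is remote from $y$. For instance, every new client of $Z$ is held by $Z$. Before $R_{M+1}$ arrives, all typed vertices present are held by $T$.

For each key $A$, and for $A=C_1$, fix $\ell$ surviving vertices of $A$, and let $A^\circ$ be their set of positions. Call a vertex \emph{irregular for $A$} if it is a client of $A$ whose code is in $E(A^\circ)$, or a vertex in the cell of $A$ whose position is in $E(A^\circ)$. Each count below involves a bounded number of sets and keys. We always discard the deleted vertices and the vertices that are irregular for $C_1$ or for one of these keys. When such a vertex is typed, we discard its whole type. This loses only $O(\ell)$ vertices. We omit this error term when giving the sizes of sets.

\begin{claim}\label{cl:held}
Suppose that $y$ is held by $A$ at $t$, that $y'\in V_t\setminus\{y\}$, and that neither vertex is irregular for $A$. Then $y$ and $y'$ are separated at $t$, unless $y'$ is a client of $A$ with the same code as $y$.
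\end{claim}

\begin{poc}{\ref{cl:held}}
If $y'$ is a client of $A$ or lies in the cell of $A$, then its adjacency to $A$ is that of a vertex of $\Gamma$ different from the code of $y$. Otherwise, $y'$ has no neighbour in $A$. In both cases, Lemma~\ref{lem:generic} gives a surviving vertex of $A$ adjacent to $y$ and not to $y'$. It is remote from $y$, so Observation~\ref{obs:sep} applies.
\end{poc}

In particular, held vertices with different codes are separated. All the vertices that we count will be held, so only pairs with equal codes need a further argument.

\begin{claim}\label{cl:order}
We have $\tau(R_0)<\tau(R_1)<\cdots<\tau(R_{M+1})$, and every item cell arrives strictly before $R_{M+1}$.
\end{claim}

\begin{poc}{\ref{cl:order}}
Suppose that the first statement fails. Take the least $i$ such that $\tau(R_j)\le\tau(R_i)$ for some $j>i$, and then the least such $j$. We have $i\ge1$, and $R_{i-1}$ is old at $t=\tau(R_i)$. The port $U_{i-1}$ is held by $I_i$, and $U_i$ is held by $Z$.

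If $j=i+1$, then $U_j$ is held by $Z$ if it is new and by $I_i$ if it is old, and the three ports use different lists of codes. If $j>i+1$, then $R_{j-1}$ has not arrived, so $U_j$ is held by $I_{j-1}$. The only other clients of this key are in $U_{j-2}$, which uses a different list from $U_j$. In both cases, Claim~\ref{cl:held} shows that $U_{i-1}\cup U_i\cup U_j$ gives $45g$ separated vertices, a contradiction.

Now suppose that an item cell $S$ is not old at $\tau(R_{M+1})$. At this step, $P$ is held by $T$, the port $U_M$ by $I_{M+1}$, the guard by $I_S$, and the port and ballast of $R_{M+1}$ by $Z$. Their codes are distinct, and their sizes add up to $4g+19g+g+15g+6g=45g$. This is again a contradiction.
\end{poc}

For $1\le i\le M+1$, let \emph{round $i$} consist of the steps $t$ with $\tau(R_{i-1})<t\le\tau(R_i)$. We will repeatedly extend the following two counts.

\begin{claim}\label{cl:basic}
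\begin{enumerate}
\item[(a)] Suppose that an item cell $S$ arrives at a step $t$ of round $i$. Then the vertices of $P$, $X_S$, $U_{i-1}$, the guard and the ballast of $S$ are held and pairwise separated at $t$. There are $42g$ of them if $2\le i\le M$, and $46g$ otherwise.
\item[(b)] Let $2\le i\le M$. The vertices of $P$, $Y_i$, $U_{i-1}$, $U_i$ and, if $i<M$, of $K_{i+1}$ are held and pairwise separated at $\tau(R_i)$. There are $42g$ of them.
\end{enumerate}
\end{claim}

\begin{poc}{\ref{cl:basic}}
By Claim~\ref{cl:order}, typed vertices are held by $T$ at both steps. The port $U_{i-1}$ is held by $I_i$. In (a), the guard is held by $I_S$ and the ballast by $Z$. In (b), $U_i$ is held by $Z$.

Equal codes occur only among typed vertices of the same type. The sets $X_S$, $Y_i$ and $K_{i+1}$ are new at the respective steps, and they are complete to the old set $C_1$. Every vertex of $P$ that we count has a surviving non-neighbour in $C_1$, since it is not irregular for $C_1$. Hence these three sets are separated from $P$. Similarly, $C_2$ separates $K_{i+1}$ from $Y_i$. The sizes follow from the table of contents of the cells.
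\end{poc}

Call an item cell a \emph{frontier} at $t$ if it is old and has a neighbour that is not old. Let $\varphi(t)$ be the number of frontiers at $t$, and let $\nu(t)$ be the number of item cells arriving at $t$. Note that $\varphi(t)=0$ exactly when each chain is either entirely old or has no old cell.

\begin{claim}\label{cl:item}
If $\nu(t)\ge1$, then $t$ lies in a round $i$ with $2\le i\le M$, and $t<\tau(R_i)$. Moreover, $\nu(t)+\varphi(t)\le2$, and the ports of all frontiers and of all new item cells are held at $t$.
\end{claim}

\begin{poc}{\ref{cl:item}}
Claim~\ref{cl:basic}(a) excludes rounds $1$ and $M+1$. If $R_i$ were new at $t$, we could add $U_i$ to that count and obtain at least $57g$ separated vertices. If two neighbouring item cells were new, we could count both of their ballasts, which use different lists, and obtain $60g$.

Thus every new item cell has a neighbour that is not new, and its port is held by the key of that neighbour. The port of a frontier is held by the key of a neighbour that is not old. If two item ports use the same list of codes, then their cells lie in different chains or are at distance at least three in one chain. They are then clients of no common key, so Claim~\ref{cl:held} separates them. If $\nu(t)+\varphi(t)\ge3$, we can therefore add three item ports to the count in Claim~\ref{cl:basic}(a), obtaining $45g$.
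\end{poc}

\begin{claim}\label{cl:switch}
If an item cell arrives at a step $t$ of round $i$ and $\varphi(t)\ge1$, then $d_i$ is new at $t$.
\end{claim}

\begin{poc}{\ref{cl:switch}}
Let $S$ be the item cell, and suppose that $d_i$ is not new at $t$. The set $K_i\subseteq R_{i-1}$ is old at $t$. Call a type \emph{split} if its vertices in $P$ and $K_i$ are separated at $t$. Let $u$ be the number of split types among those not discarded.

At $t$, start with the count in Claim~\ref{cl:basic}(a), and add the ports of $S$ and of a frontier. We may also add the vertices of $K_i$ of split types. They are separated from $P$ by definition. They are separated from $X_S$ because $d_i$ is remote from $X_S$, complete to $X_S$, and has no neighbour in $K_i$. Hence
\begin{equation}\label{eq:first}
|\lambda_t|\ge 44g+u-O(\ell).
\end{equation}

Now consider a type that is not split, and let $x\in P$, $a\in K_i$ and $w\in W_i$ be its vertices in these sets. The switch $d_i$ is adjacent to $x$ and not to $a$. Since $x$ and $a$ share a class at $t$, Observation~\ref{obs:sep} shows that $d_i$ is old at $t$.

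Put $t'=\tau(R_i)$, so that $t<t'$ by Claim~\ref{cl:item}. At $t'$, the vertex $w$ is new, and it is adjacent to the old vertex $d_i$. It is therefore separated from $a$, and hence from $x$, which still shares a class with $a$. It is also separated from $Y_i$ and $K_{i+1}$, since these sets are complete to $C_1$ and $w$ has no neighbour there. So we may add $w$ to the count in Claim~\ref{cl:basic}(b). Doing this for all types that are not split gives
\begin{equation}\label{eq:second}
|\lambda_{t'}|\ge 42g+(4g-u)-O(\ell).
\end{equation}
The right-hand sides of \eqref{eq:first} and \eqref{eq:second} add up to $90g-O(\ell)$. One of them is at least $45g-O(\ell)$, a contradiction.
\end{poc}

\begin{claim}\label{cl:barrier}
If $R_i$ is a barrier, then $\varphi(\tau(R_i))=0$.
\end{claim}

\begin{poc}{\ref{cl:barrier}}
Suppose that some frontier has a neighbour $S$ that is not old. Both the port of the frontier and the guard are held by $I_S$, and the ballast of $R_i$ is held by $Z$. Adding these three sets to the count in Claim~\ref{cl:basic}(b) gives $45g$ separated vertices.
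\end{poc}

We can now read off the packing. For $r\in[m]$, let \emph{segment $r$} consist of the $L$ rounds $(r-1)L+2,\ldots,rL+1$. Each segment ends with the arrival of a barrier. By Claims~\ref{cl:item} and~\ref{cl:barrier}, all the cells of a chain arrive in one segment. We put the item into the corresponding bin.

Consider the steps at which item cells arrive. If $\varphi(t)\ge1$, then exactly one item cell arrives, and by Claim~\ref{cl:switch} the switch of the round is new at $t$. A switch is new at no more than one step, so each segment has at most $L$ steps of this kind. If $\varphi(t)=0$, then at most two item cells arrive, and a chain with no old cell is started. There are at most $p$ steps of this kind in total. Consequently, if the items in a bin have total size $\sigma$, then
$$
q\sigma\le L+2p=qc+q-1 .
$$
Hence $\sigma\le c$, as required.
\end{proof}

\subsection{Hardness of approximation}

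\begin{theorem}\label{thm:main}
For every sufficiently large fixed integer $k$, it is NP-hard to distinguish graphs of clique-width at most $k$ from graphs of clique-width more than $1.01k$.
\end{theorem}

\begin{proof}
Let $g$ be the largest even integer for which the upper bound in Lemma~\ref{lem:yes} is at most $k$. Then $k=44.5g+O(\log g)$. Since $1.01\cdot44.5<45$, we have $45g-C\ell>1.01k$ when $k$ is large. The graph $\Gamma$ depends only on $k$, so $G^+$ is computed deterministically in polynomial time. If the items can be packed, then $\cw(G^+)\le k$ by Lemma~\ref{lem:yes}. Otherwise, $\cw(G^+)>1.01k$ by Lemma~\ref{lem:no}.
\end{proof}

\begin{corollary}\label{cor:approx}
Let $f$ be any function and let $a(k)=o(k)$. Unless $\mathrm{P}=\mathrm{NP}$, no algorithm takes an $n$-vertex graph $G$ and an integer $k$, runs in time $f(k)\,n^{f(k)}$, and either correctly reports that $\cw(G)>k$ or returns an expression for $G$ with at most $1.01k$ labels. The same holds with $k+a(k)$ labels.
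\end{corollary}

\begin{proof}
Fix $k$ large enough that Theorem~\ref{thm:main} applies and $a(k)\le0.01k$. Such an algorithm would distinguish the two cases of that theorem in polynomial time.
\end{proof}

\section{\cmso-definability of bounded clique-width}
\label{sec:logic}

By \cmso{} we mean monadic second-order logic on graphs with quantification over vertices and vertex sets, extended by predicates for the size of a set modulo fixed integers. We use the standard composition theorem for this logic; see \cite[Chapter~5]{CE}. In the form that we need, it says the following. Fix a sentence $\psi$ and a finite set of colours. A \emph{context} is a graph $J$ in which each vertex is assigned a set of colours. It is glued to a coloured graph $H$ by taking the disjoint union and joining each vertex of $J$ to all vertices of $H$ whose colour is in its set. Then the coloured graphs fall into finitely many classes such that, for every context, the truth of $\psi$ in the glued graph depends only on the class of $H$.

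\begin{theorem}\label{thm:logic}
For every sufficiently large $k$, no \cmso{} sentence is true in all graphs of clique-width at most $k$ and false in all graphs of clique-width more than $1.01k$.
\end{theorem}

\begin{proof}
Choose $g$ as in Theorem~\ref{thm:main}. Let $G^+(s,c)$ be the graph constructed from one item of size $s$ and one bin of capacity $c$. Its clique-width is at most $k$ if $s\le c$, and more than $1.01k$ if $s>c$.

Let $H_s$ be the subgraph induced by the item cells of both copies of $G$. Colour each vertex of $H_s$ by its copy, its position, and the index of its cell in the chain modulo $3$. The coloured graph $H_s$ depends only on $s$, and the set of colours depends only on $k$. The rest of the graph depends only on $c$.

The edges leaving $H_s$ join typed vertices to $T$, to $C_1$ and to all switches of their copy; ballasts to $Z$; keys to the guard; and anchors to the hubs. In each case, adjacency is determined by the colour of the end in $H_s$ and by the other end. Thus $G^+(s,c)$ is obtained by gluing to $H_s$ a context that depends only on $c$.

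Given a sentence $\psi$, choose $s<s'$ such that $H_s$ and $H_{s'}$ lie in the same class. Then $\psi$ has the same truth value in $G^+(s,s)$ and $G^+(s',s)$. The first graph has clique-width at most $k$, and the second has clique-width more than $1.01k$.
\end{proof}

In particular, for large $k$, the class of graphs of clique-width at most $k$ is not \cmso-definable. Since the domain of a \cmso{} transduction is \cmso-definable \cite[Chapter~7]{CE}, we also obtain the following.

\begin{corollary}\label{cor:trans}
Let $k$ be sufficiently large. There is no \cmso{} transduction that has an output on every graph of clique-width at most $k$, and whose outputs are always expressions for the input graph with at most $1.01k$ labels.
\end{corollary}

\section{Conclusion}
\label{sec:con}

We end with two questions.

\medskip
\noindent
{\it The approximation threshold}.
Let $\alpha$ be the infimum of the ratios $\rho$ for which an FPT algorithm finds an expression with at most $\rho k+o(k)$ labels for every graph of clique-width at most $k$. Corollary~\ref{cor:approx} and the algorithm of Kwon \cite{Kwon} give $1.01\le\alpha\le2$, assuming $\mathrm{P}\ne\mathrm{NP}$. Our proof in fact works for every ratio below $90/89$, and the sizes of the gadgets were chosen to keep the counting simple. What is the value of $\alpha$? Does it decrease if we allow time $n^{f(k)}$?

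\medskip
\noindent
{\it Definable decompositions}.
Graphs of clique-width at most $k$ have \cmso-definable decompositions of width bounded in terms of $k$ \cite{Sie}, and Corollary~\ref{cor:trans} shows that this width must exceed $1.01k$ for large $k$. It would be interesting to determine the best possible width, and to know whether it is asymptotically $\alpha k$.

\end{document}
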